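\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of the change-of-variable formula for the
bi-dimensional fractional Brownian motion in Brownian time\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be a planar two-sided fractional Brownian motion with Hurst parameter
$H$, let $Y$ be an independent Brownian motion, and set $Z=X\circ Y$.
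Zeineddine proved that midpoint Riemann sums along $Z$ yield the classical chain
rule if $H>1/6$, yield a chain rule in law with a Brownian correction term if
$H=1/6$, and may diverge if $H<1/6$. We give a short, self-contained proof of
all three statements. We split $X$ into a slowly varying process and an
independent process with a finite range of dependence. Given the first process,
the error of the Riemann sum is a sum of $m$-dependent variables whose mean
nearly telescopes. Neither Malliavin calculus nor the Breuer--Major theorem is
used, and Taylor's formula is needed only to order three.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove by elementary means the change-of-variable
formula of Zeineddine \cite{Z} for the planar fractional Brownian motion in
Brownian time (fBmBt). This is the process
\[
Z_t=X_{Y_t},\qquad t\geq 0,
\]
where the coordinates of $X=(X^1,X^2)$ are independent two-sided fractional
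Brownian motions (fBm) of Hurst parameter $H\in(0,1)$, and $Y$ is a standard
Brownian motion independent of $X$.

We first recall the history of the problem. For $H=1/2$, each coordinate of $Z$
is Burdzy's iterated Brownian motion \cite{Bu}. Khoshnevisan and Lewis \cite{KL}
built a stochastic calculus for it by sampling at the times when $Y$ visits a
grid. Nourdin and Zeineddine \cite{NoZ} treated general $H$ in dimension one,
and Zeineddine \cite{Z} treated dimension two. The main difficulty is the
critical value $H=1/6$, at which an independent Brownian motion appears, as
Nourdin, R\'eveillac and Swanson \cite{NRS} had found for the fBm itself. The
proof in \cite{Z} expands $f$ to order thirteen and identifies the limit by
repeated Malliavin integrations by parts.

Later work gave shorter routes to results of this kind. In dimension one,
Binotto, Nourdin and Nualart \cite{BNN} start from a stable form of the
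Breuer--Major theorem, freeze the weights on big blocks, and bound the remainder
by Malliavin calculus. Nualart and Zeineddine \cite{NuZ} simplify the last step
with Meyer's inequalities and apply the result to the fBmBt; theirs is the
shortest treatment of the critical term that we know. Liu and Tindel \cite{LT}
pass from unweighted to weighted limit theorems by combining discrete rough
paths with Malliavin calculus. For $H>1/6$, Matsuda and Perkowski \cite{MP}
obtain the convergence of Stratonovich sums in any dimension from an extension
of the stochastic sewing lemma. These papers also cover matters that we do not
address, such as functional convergence, general weights or general partitions.
Our proof uses none of their results.

The following objects are used throughout. We write $h=h_n=2^{-n/2}$.

\begin{definition}
Let $\mathcal C$ be the class of functions $f\in C^3(\R^2)$ whose third partial
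derivatives are bounded and Lipschitz. It contains $C_b^\infty$ and all cubic
polynomials. For $f\in\mathcal C$, the error of the midpoint rule is
\[
\Phi_f(a,b)=f(b)-f(a)-\nabla f\Big(\frac{a+b}2\Big)\cdot(b-a),
\qquad a,b\in\R^2,
\]
and its sum along $X$ is
\[
R_n(\pm Nh)=\sum_{j=0}^{N-1}\Phi_f\big(X_{\pm jh},X_{\pm(j+1)h}\big),
\qquad N=0,1,2,\dots
\]
\end{definition}

Thus, for $y\in h\Z$, the midpoint Riemann sum for
$\int_0^y\nabla f(X_s)\,dX_s$ equals $f(X_y)-f(0)-R_n(y)$. For $H<1/2$, put
\[
\rho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big),\qquad
\kappa^2=\frac1{96}\sum_{k\in\Z}\rho(k)^3,
\]
and
\[
v(y)=\kappa^2\,\Big|\int_0^y|D^3f(X_s)|^2\,ds\Big|,\qquad y\in\R,
\]
where $|D^3f|^2=(\partial_{111}f)^2+(\partial_{222}f)^2
+3(\partial_{112}f)^2+3(\partial_{122}f)^2$.

We begin with a statement about $X$ alone, which contains
\cite[Theorem 1.3]{Z}. The endpoint is allowed to depend on $n$, so that no
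further estimate will be needed for the time change.

\begin{theorem}\label{thmX}
Let $f\in\mathcal C$, and let $y_n\in h_n\Z$ be deterministic with
$y_n\to y\neq0$.
\begin{enumerate}
\item If $H>1/6$, then $R_n(y_n)\to0$ in $L^1$.
\item Suppose that $H=1/6$, or that $H<1/6$ and $f$ is a cubic polynomial. Then,
for every $\theta\in\R$ and every bounded $\sigma(X)$-measurable $\zeta$,
\[
E\big[\zeta\exp\big(i\theta h^{1/2-3H}R_n(y_n)\big)\big]\longrightarrow
E\big[\zeta\exp\big(-\theta^2v(y)/2\big)\big].
\]
\end{enumerate}
\end{theorem}

The main theorem follows from it. The Riemann sums $\tilde O_n(f,t)$ and the
integrals with respect to $Z$ are defined in Section \ref{framework}.

\begin{theorem}\label{thmZ}
Let $f\in\mathcal C$ and $t>0$.
\begin{enumerate}
\item If $H>1/6$, then $\int_0^t\nabla f(Z_s)\,dZ_s$ exists and
\[
f(Z_t)=f(0)+\int_0^t\nabla f(Z_s)\,dZ_s .
\]
\item If $H=1/6$, then $\int_0^t\nabla f(Z_s)\,d^*Z_s$ exists and, jointly with
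$(X,Y)$,
\[
\int_0^t\nabla f(Z_s)\,d^*Z_s\overset{law}{=}
f(Z_t)-f(0)-\int_0^tD^3f(Z_s)\,d^3Z_s .
\]
Here
\begin{align*}
\int_0^tD^3f(Z_s)\,d^3Z_s
={}&\kappa\int_0^{Y_t}\partial_{111}f(X_s)\,dB^1_s
+\kappa\int_0^{Y_t}\partial_{222}f(X_s)\,dB^2_s\\
&+\sqrt3\,\kappa\int_0^{Y_t}\partial_{112}f(X_s)\,dB^3_s
+\sqrt3\,\kappa\int_0^{Y_t}\partial_{122}f(X_s)\,dB^4_s,
\end{align*}
and $B$ is a two-sided Brownian motion in $\R^4$ independent of $(X,Y)$. The
sums $\tilde O_n(f,t)$ do not converge in probability unless $D^3f\equiv0$.
\item If $H<1/6$ and $f(x_1,x_2)=x_1^3$, then $|\tilde O_n(f,t)|\to\infty$ in
probability. In particular, $\int_0^t\nabla f(Z_s)\,d^*Z_s$ does not exist, even
as a limit in law.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{Z}, where the first two parts are stated for
$f\in C_b^\infty$, with constants $\kappa_1^2=\kappa_2^2=\kappa^2$ and
$\kappa_3^2=\kappa_4^2=3\kappa^2$.

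The idea of the proof is as follows. To leading order, $R_n$ is a sum of cubes
of increments of $X$ with weights $D^3f(X)$, and the obstacle is that weights
and increments are dependent. We write $X=U+V$ with $U$ and $V$ independent,
where $U$ varies slowly, while $V$ is small and has range of dependence $mh$,
with $1\ll m\ll1/h$. The weights are then essentially functions of $U$, and the
increments are essentially those of $V$. Given $U$, a symmetry makes the mean of
$R_n$ nearly telescope, and the crudest variance bound for $m$-dependent sums
controls the remaining error.

Several ingredients are borrowed. Building the fBm from translated and dilated
pulses is an idea of Cioczek-Georges and Mandelbrot \cite{CM}, and cutting a
Gaussian field into pieces of finite range is standard in mathematical physics,
see \cite{BGM}. The central limit theorem for $m$-dependent variables with
growing $m$ is classical \cite{Be}; we prove the version we need by the method
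of Stein \cite{St} and Tikhomirov \cite{Ti}. A conditional mean is also balanced
against a fluctuation at an intermediate scale in \cite{MP}, where one
conditions on the past. The reduction from $Z$ to $X$ is due to \cite{KL} and is
used in \cite{NoZ,Z}. Our contribution is the argument of Section \ref{proofX}.

Section \ref{prelim} contains the definitions and three lemmas. Theorems
\ref{thmX} and \ref{thmZ} are proved in Sections \ref{proofX} and \ref{proofZ}.
The lemma on $m$-dependent variables is proved in Section \ref{proofdep}.

\section{Framework, notation and technical lemmas}\label{prelim}

\subsection{The setting of Theorem \ref{thmZ}}\label{framework}

Let $T_{0,n}=0$ and $T_{k+1,n}=\inf\{s>T_{k,n}:|Y_s-Y_{T_{k,n}}|=h\}$, so that
$(Y_{T_{k,n}})_{k\geq0}$ is a simple random walk on $h\Z$. By the strong Markov
property and scaling, $T_{k,n}$ is a sum of $k$ independent copies of
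$2^{-n}\tau$, where $\tau$ is the exit time of $Y$ from $(-1,1)$. As $E\tau=1$
and $E\tau^2<\infty$, we have
$E(T_{\lfloor2^nt\rfloor,n}-t)^2=O(2^{-n})$. This is summable, so
\begin{equation}\label{times}
T_{\lfloor2^nt\rfloor,n}\longrightarrow t\quad\text{almost surely.}
\end{equation}

A sequence $(\Xi_n)$ of $\sigma(X,Y)$-measurable variables \emph{converges
stably} to a variable $\Xi$, defined on an extension of the probability space,
if $E[\zeta e^{i\theta\Xi_n}]\to E[\zeta e^{i\theta\Xi}]$ for all $\theta\in\R$
and all bounded, complex, $\sigma(X,Y)$-measurable $\zeta$.

\begin{definition}
Set\footnote{In \cite[Definition 2.1]{Z} the upper limit is misprinted as
$\lfloor2^{n/2}t\rfloor-1$. The proof in \cite[Section 4]{Z} uses
$\lfloor2^nt\rfloor-1$, as \eqref{times} requires.}
\[
\tilde O_n(f,t)=\sum_{k=0}^{\lfloor2^nt\rfloor-1}
\nabla f\Big(\frac{Z_{T_{k,n}}+Z_{T_{k+1,n}}}2\Big)
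\cdot\big(Z_{T_{k+1,n}}-Z_{T_{k,n}}\big).
\]
When they exist, the limit in probability of $\tilde O_n(f,t)$ is written
$\int_0^t\nabla f(Z_s)\,dZ_s$, and its stable limit is written
$\int_0^t\nabla f(Z_s)\,d^*Z_s$.
\end{definition}

\subsection{Notation and two standard facts}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and
$\Delta_jX=X_{(j+1)h}-X_{jh}$, and likewise for other processes. Constants $C$
are deterministic. They may depend on $H$, $f$, $\theta$ and the sequence
$(y_n)$, but not on $n$, on summation indices, or on the scale $\ell$ below.

For symmetric arrays $A=(A_{\alpha\beta\gamma})$ and $A'$, such as
$D^3f(x)=(\partial_{\alpha\beta\gamma}f(x))$, and for $z\in\R^2$, put
\[
A[z]=\sum_{\alpha,\beta,\gamma}A_{\alpha\beta\gamma}z_\alpha z_\beta z_\gamma,
\qquad
\langle A,A'\rangle=\sum_{\alpha,\beta,\gamma}
A_{\alpha\beta\gamma}A'_{\alpha\beta\gamma},\qquad
(\tr A)_\alpha=\sum_\beta A_{\alpha\beta\beta}.
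\]
The norm $|A|=\langle A,A\rangle^{1/2}$ agrees with the notation $|D^3f|$ above.

Let $(G_\alpha,G'_\alpha)$, $\alpha=1,2$, be independent centered Gaussian pairs
with variances $w$ and covariance $c$. Wick's formula expresses the mean of a
product of six centered jointly Gaussian variables as a sum over fifteen
pairings. It gives
\begin{equation}\label{wick}
E\big(A[G]\,A'[G']\big)=6c^3\langle A,A'\rangle+9w^2c\,\tr A\cdot\tr A',
\end{equation}
since six pairings join $G$ to $G'$ three times and nine join them once.

Next, let $H<1/2$. We have $\rho(0)=1$, and $\rho(k)=\rho(-k)<0$ for $k\neq0$ by
concavity. Moreover $\sum_{|k|\leq K}\rho(k)=(K+1)^{2H}-K^{2H}\to0$. Hence
$\sum_{k\neq0}|\rho(k)|=1$, and $|\rho(k)|\leq1/2$ for $k\neq0$. Therefore
\begin{equation}\label{rho}
\sum_{k\in\Z}|\rho(k)|=2,\qquad\sum_{k\in\Z}\rho(k)=0,\qquad
\sum_{k\in\Z}\rho(k)^3\geq\frac34 .
\end{equation}

\subsection{Technical lemmas}

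Theorem \ref{thmX} depends only on the law of $X$, so we are free to choose how
$X$ is constructed.

\begin{lemma}\label{split}
One can construct $X$ so that, for every $\ell>0$, there are a $\sigma$-field
$\G_\ell$ and a decomposition $X=U+V$ into centered Gaussian processes, each
with i.i.d.\ coordinates, having the following properties.
\begin{enumerate}
\item[(a)] $U$ is $\G_\ell$-measurable and $V$ is independent of $\G_\ell$.
\item[(b)] For $s,s'\geq\ell$, the covariance $E[V^1_sV^1_{s'}]$ depends only on
$|s-s'|$ and vanishes if $|s-s'|\geq\ell$.
\item[(c)] For $s,s'\geq\ell$, we have $\|V_s\|_2\leq C\ell^H$ and
$\|U_s-U_{s'}\|_2\leq C\ell^{H-1}|s-s'|$.
\item[(d)] For bounded $\sigma(X)$-measurable $\zeta$, we have
$E[\zeta\mid\G_\ell]\to\zeta$ in $L^1$ as $\ell\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=(W^1,W^2)$ be a pair of independent white noises on
$\R\times(0,\infty)$, and let $\psi\neq0$ be a smooth function supported in
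$(0,1)$. Define
\[
X_s=\int k_s\,dW,\qquad
k_s(u,r)=r^{H-1}\Big(\psi\Big(\frac{s-u}r\Big)-\psi\Big(\frac{-u}r\Big)\Big).
\]
The function $\omega(a)=\int(\psi(x+a)-\psi(x))^2dx$ is even, positive for
$a\neq0$, and at most $C\min(1,a^2)$. Hence
\[
\iint(k_s-k_{s'})^2\,du\,dr
=\int_0^\infty r^{2H-1}\omega\Big(\frac{s-s'}r\Big)dr=c\,|s-s'|^{2H}
\]
with $0<c<\infty$. Normalize $\psi$ so that $c=1$. Since $X_0=0$, the process
$X$ is a planar fBm, and we take its continuous version.

Let $\Lambda=(0,\infty)\times(0,\ell)$, $V_s=\int_\Lambda k_s\,dW$ and $U=X-V$.
Let $\G_\ell$ be generated by the null sets and the restriction of $W$ to the
complement of $\Lambda$. Then (a) holds.

For $s\geq\ell>r$, the function $u\mapsto\psi((s-u)/r)$ is supported in
$(s-\ell,s)\subset(0,\infty)$, while $u\mapsto\psi(-u/r)$ is supported in
$(-\infty,0)$. So, for $s,s'\geq\ell$,
\[
V_s=\int_{\R\times(0,\ell)}r^{H-1}\psi\Big(\frac{s-u}r\Big)dW,\qquad
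U_s-U_{s'}=\int_{\R\times[\ell,\infty)}(k_s-k_{s'})\,dW .
\]
The first formula gives (b) and $E|V_s|^2=C\int_0^\ell r^{2H-1}dr$. The second
gives $E|U_s-U_{s'}|^2\leq C|s-s'|^2\int_\ell^\infty r^{2H-3}dr$. This proves
(c).

Finally, as $\ell\downarrow0$, the $\sigma$-fields $\G_\ell$ increase and
$U_s\to X_s$ in $L^2$ for each $s\in\R$. Thus (d) follows from martingale
convergence.
\end{proof}

The second part of the next lemma is the cancellation on which the proof rests.
Averaging a midpoint error over an exchangeable noise produces another midpoint
error, plus an exact increment.

\begin{lemma}\label{mid}
Let $f\in\mathcal C$ and $a,b\in\R^2$.
\begin{enumerate}
\item[(a)] There is a point $z$ of the segment $[a,b]$ such that
$\Phi_f(a,b)=\frac1{24}D^3f(z)[b-a]$. In particular,
$|\Phi_f(a,b)|\leq\|D^3f\|_\infty|b-a|^3$.
\item[(b)] Let $G,G'$ be jointly Gaussian vectors of $\R^2$ such that $(G,G')$
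and $(G',G)$ have the same law. There is a function $g$, depending only on $f$
and on this law, such that $\|\nabla g\|_\infty\leq\|D^3f\|_\infty E|G'-G|^2$
and
\[
\big|E\,\Phi_f(a+G,b+G')-\big(g(b)-g(a)\big)\big|\leq\|D^3f\|_\infty|b-a|^3 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\chi(s)=f(\frac{a+b}2+s(b-a))$. By Taylor's formula at $0$,
\[
\Phi_f(a,b)=\chi(\tfrac12)-\chi(-\tfrac12)-\chi'(0)
=\tfrac1{48}\big(\chi'''(s_1)+\chi'''(s_2)\big)
\]
for some $s_1,s_2\in[-\frac12,\frac12]$. Now apply the intermediate value
theorem.

(b) Put $\bar G=(G+G')/2$ and
\[
\tilde f(x)=Ef(x+\bar G),\qquad
g(x)=E\big[\tfrac12f(x+G)+\tfrac12f(x+G')-f(x+\bar G)\big].
\]
We may differentiate under the expectations, because $f$ and its derivatives up
to order three grow at most polynomially. Exchanging $G$ and $G'$ shows that
\[
Ef(x+G)=Ef(x+G')=\tilde f(x)+g(x),\qquad
E\big[\nabla f(x+\bar G)\cdot(G'-G)\big]=0 .
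\]
Consequently
\[
E\,\Phi_f(a+G,b+G')=\Phi_{\tilde f}(a,b)+g(b)-g(a).
\]
As $\|D^3\tilde f\|_\infty\leq\|D^3f\|_\infty$, part (a) bounds
$\Phi_{\tilde f}(a,b)$ as required. Finally, $\nabla g(x)$ is half the mean of
the second difference of $\nabla f$ at $x+\bar G$ with step $(G'-G)/2$, which
gives the bound on $\nabla g$.
\end{proof}

A family $(\xi_j)_{j\in J}$, $J\subset\Z$, is \emph{$m$-dependent} if any two
subfamilies whose index sets are at distance greater than $m$ are independent.

\begin{lemma}\label{dep}
Let $m\geq1$, let $(\xi_j)_{j\in J}$ be an $m$-dependent family of at most $N$
real, square-integrable variables, and let $S=\sum_j\xi_j$.
\begin{enumerate}
\item[(a)] $\Var S\leq(2m+1)\sum_jE\xi_j^2$.
\item[(b)] If $E\xi_j=0$ and $\|\xi_j\|_4\leq KN^{-1/2}$ for all $j$, then
\[
\big|Ee^{i\theta S}-e^{-\theta^2\Var(S)/2}\big|\leq C_{K,\theta}\,m^2N^{-1/2},
\]
where $C_{K,\theta}$ depends only on $K$ and $\theta$.
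\end{enumerate}
\end{lemma}

The proof is given in Section \ref{proofdep}.

\section{Proof of Theorem \ref{thmX}}\label{proofX}

Replacing $X$ by $(X_{-s})_{s\in\R}$ if necessary, we assume $y>0$. Put
$N=y_n/h$, so that $Nh\to y$. If $H\geq1/2$, Lemma \ref{mid}(a) already gives
$E|R_n(y_n)|\leq CNh^{3H}\to0$. From now on, $H<1/2$.

\subsection{Step 1: Splitting the sum}

Set
\[
m=\lceil h^{-2/9}\rceil,\qquad \ell=mh,\qquad J=\{m,\dots,N-1\},\qquad
\lambda=h^{1/2-3H},
\]
with $n$ so large that $N>m$. Note that $h\leq\ell\leq2h^{7/9}$. Take $U$, $V$
and $\G=\G_\ell$ from Lemma \ref{split}. By independence, the increments of $U$
and of $V$ have variances at most those of $X$. Since Gaussian moments are
equivalent, we have, for $j\in J$ and $p\geq1$,
\begin{equation}\label{sizes}
\|\Delta_jX\|_p+\|\Delta_jV\|_p\leq C_ph^H,\qquad
\|\Delta_jU\|_p\leq C_ph^Hm^{H-1},\qquad
\|V_{jh}\|_p\leq C_p\ell^H .
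\end{equation}
Conditioning on $\G$ freezes $U$ and leaves the law of $V$ unchanged. By Lemma
\ref{split}(b), the Gaussian pairs $(V_{jh},V_{(j+1)h})$, $j\in J$, are
$m$-dependent. They all have the same law, and this law is invariant under the
exchange of the two entries.

Define
\[
\Phi_j=\Phi_f(X_{jh},X_{(j+1)h}),\quad A_j=D^3f(U_{jh}),\quad
q_j=\tfrac1{24}A_j[\Delta_jV],\quad d_j=\Phi_j-q_j .
\]
Since $q_j$ is odd in $V$, we have $E[q_j\mid\G]=0$. Therefore
\begin{equation}\label{decomp}
\lambda R_n(y_n)=I_n+M_n+F_n+Q_n,
\end{equation}
where
\begin{align*}
I_n&=\lambda\sum_{j=0}^{m-1}\Phi_j,&
M_n&=\lambda\sum_{j\in J}E[\Phi_j\mid\G],\\
F_n&=\lambda\sum_{j\in J}\big(d_j-E[d_j\mid\G]\big),&
Q_n&=\lambda\sum_{j\in J}q_j .
\end{align*}
By Lemma \ref{mid}(a),
\begin{equation}\label{boundI}
E|I_n|\leq C\lambda mh^{3H}\leq Ch^{5/18}.
\end{equation}

\subsection{Step 2: The conditional mean}

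Apply Lemma \ref{mid}(b) with $(G,G')=(V_{jh},V_{(j+1)h})$ and
$(a,b)=(U_{jh},U_{(j+1)h})$. The function $g$ is the same for all $j\in J$, so
its increments telescope, and $\|\nabla g\|_\infty\leq Ch^{2H}$. Hence
\[
|M_n|\leq C\lambda\Big(h^{2H}|U_{Nh}-U_{mh}|+\sum_{j\in J}|\Delta_jU|^3\Big).
\]
Using $\|U_{Nh}-U_{mh}\|_2\leq C$ and \eqref{sizes}, we obtain
\begin{equation}\label{boundM}
E|M_n|\leq C\big(h^{1/2-H}+h^{-1/2}m^{3H-3}\big)
\leq C\big(h^{1/2-H}+h^{(1-4H)/6}\big).
\end{equation}

\subsection{Step 3: The centered remainder}

Let $L$ be the Lipschitz constant of $D^3f$. By Lemma \ref{mid}(a),
$\Phi_j=\frac1{24}D^3f(z_j)[\Delta_jX]$ for a point $z_j$ with
$|z_j-U_{jh}|\leq|V_{jh}|+|\Delta_jX|$. Replacing first $z_j$ by $U_{jh}$, and
then $\Delta_jX$ by $\Delta_jV$, we get
\[
|d_j|\leq L\big(|V_{jh}|+|\Delta_jX|\big)|\Delta_jX|^3
+C|\Delta_jU|\big(|\Delta_jX|^2+|\Delta_jV|^2\big).
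\]
H\"older's inequality and \eqref{sizes} give
$\|d_j\|_2\leq Ch^{3H}(L\ell^H+m^{H-1})$ for $j\in J$. Given $\G$, the family
$(d_j)_{j\in J}$ is $m$-dependent. So Lemma \ref{dep}(a) yields
$EF_n^2\leq\lambda^2(2m+1)\sum_{j\in J}Ed_j^2$, and
\begin{equation}\label{boundF}
\|F_n\|_2\leq Cm^{1/2}\big(L\ell^H+m^{H-1}\big)
\leq C\big(Lh^{(7H-1)/9}+h^{(1-2H)/9}\big).
\end{equation}

\subsection{Step 4: The conditional variance of the main term}

Let $v_n=E[Q_n^2\mid\G]$. We show that
\begin{equation}\label{var}
v_n\leq C\qquad\text{and}\qquad v_n\to v(y)\ \text{ in }L^1 .
\end{equation}
For $j,j+k\geq m$, set $\rho_n(k)=h^{-2H}E[\Delta_jV^1\Delta_{j+k}V^1]$. This
does not depend on $j$, and it vanishes for $|k|>m$. By independence and
\eqref{sizes},
\[
|\rho(k)-\rho_n(k)|=h^{-2H}\big|E[\Delta_jU^1\Delta_{j+k}U^1]\big|
\leq Cm^{2H-2}.
\]
It follows that
\begin{equation}\label{rhon}
\sum_{k\in\Z}|\rho(k)-\rho_n(k)|\leq Cm^{2H-1}+\sum_{|k|>m}|\rho(k)|
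\longrightarrow0 .
\end{equation}
As $|\rho|,|\rho_n|\leq1$, we also have $\sum_k|\rho(k)^3-\rho_n(k)^3|\to0$.
Formula \eqref{wick} gives
\[
v_n=\frac1{96}\sum_{k\in\Z}\rho_n(k)^3a_{n,k}
+\frac{\rho_n(0)^2}{64}\sum_{k\in\Z}\rho_n(k)\,b_{n,k},
\]
where
\[
a_{n,k}=h\sum_{j:\ j,\,j+k\in J}\langle A_j,A_{j+k}\rangle,\qquad
b_{n,k}=h\sum_{j:\ j,\,j+k\in J}\tr A_j\cdot\tr A_{j+k}.
\]
Both are bounded by $C$ in absolute value, so $v_n\leq C$.

Fix $k$, and let $n$ be so large that $|k|\leq m$. For $j,j+k\in J$ and
$s\in[jh,(j+1)h]$,
\[
\|A_{j+k}-D^3f(X_s)\|_2\leq
L\big(\|V_{(j+k)h}\|_2+\|X_{(j+k)h}-X_s\|_2\big)\leq C\ell^H,
\]
and the same bound holds for $A_j$. The union of these intervals differs from
$[0,y]$ by a set whose length tends to $0$. Therefore, in $L^1$,
\[
a_{n,k}\to a=\int_0^y|D^3f(X_s)|^2ds,\qquad
b_{n,k}\to b=\int_0^y|\tr D^3f(X_s)|^2ds .
\]
By \eqref{rhon}, dominated convergence in $k$, and \eqref{rho},
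\[
v_n\longrightarrow\frac a{96}\sum_{k\in\Z}\rho(k)^3
+\frac b{64}\sum_{k\in\Z}\rho(k)=v(y)\quad\text{in }L^1 .
\]

\subsection{Step 5: Conclusion}

Suppose first that $1/6<H<1/2$. All exponents of $h$ in \eqref{boundI},
\eqref{boundM} and \eqref{boundF} are positive, except possibly $(1-4H)/6$, and
$EQ_n^2\leq C$ by \eqref{var}. So \eqref{decomp} gives
\[
E|R_n(y_n)|\leq Ch^{3H-1/2}\big(1+h^{(1-4H)/6}\big)
=C\big(h^{3H-1/2}+h^{(7H-1)/3}\big)\longrightarrow0 .
\]
This proves part 1.

In part 2, either $H=1/6$, or $H<1/6$ and $L=0$. In both cases \eqref{boundI},
\eqref{boundM} and \eqref{boundF} show that $\lambda R_n(y_n)-Q_n\to0$ in $L^1$,
so it suffices to consider $Q_n$. Given $\G$, the variables $\lambda q_j$,
$j\in J$, are centered and $m$-dependent. Since $|q_j|\leq C|\Delta_jV|^3$,
their conditional $L^4$ norms are at most $Ch^{1/2}\leq CN^{-1/2}$. Lemma
\ref{dep}(b) gives
\[
\big|E[e^{i\theta Q_n}\mid\G]-e^{-\theta^2v_n/2}\big|
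\leq Cm^2N^{-1/2}\leq Ch^{1/18}.
\]
Replacing $\zeta$ by $E[\zeta\mid\G]$, we deduce that
\[
\big|E\big[\zeta\big(e^{i\theta Q_n}-e^{-\theta^2v(y)/2}\big)\big]\big|
\leq2E\big|\zeta-E[\zeta\mid\G]\big|
+C\|\zeta\|_\infty\big(h^{1/18}+E|v_n-v(y)|\big).
\]
The right-hand side tends to $0$ by Lemma \ref{split}(d) and \eqref{var}.
\qed

\begin{remark}
At $H=1/6$, Step 2 needs $m\gg h^{-1/5}$, while Steps 3 and 5 need
$m\ll h^{-1/4}$. The exponent $2/9$ was chosen because it lies between $1/5$
and $1/4$. The argument does not depend on the dimension, which enters only when
$|D^3f|^2$ is written out in coordinates.
\end{remark}

\section{Proof of Theorem \ref{thmZ}}\label{proofZ}

\subsection{Step 1: Removing the time change}

We have $\Phi_f(b,a)=-\Phi_f(a,b)$. Hence $\Phi_f(X_u,X_{u'})=R_n(u')-R_n(u)$
whenever $u$ and $u'$ are neighbours in $h\Z$, in either order. Summing this
identity along the walk $(Y_{T_{k,n}})_k$ gives
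\begin{equation}\label{walk}
\tilde O_n(f,t)=f(X_{y_n})-f(0)-R_n(y_n),\qquad
y_n:=Y_{T_{\lfloor2^nt\rfloor,n}}\in h\Z .
\end{equation}
By \eqref{times}, almost surely $y_n\to Y_t\neq0$ and $f(X_{y_n})\to f(Z_t)$.

Since $X$ and $Y$ are independent, we may apply Theorem \ref{thmX} for almost
every fixed path of $Y$, and then integrate over $Y$ by dominated convergence.
If $H>1/6$, we obtain
\begin{equation}\label{super}
E\big[\min(1,|R_n(y_n)|)\big]\longrightarrow0 .
\end{equation}
Under the assumptions of part 2 or part 3, we obtain
\begin{equation}\label{stable}
E\big[\zeta\exp\big(i\theta h^{1/2-3H}R_n(y_n)\big)\big]\longrightarrow
E\big[\zeta\exp\big(-\theta^2v(Y_t)/2\big)\big]
\end{equation}
for all $\theta\in\R$ and all bounded $\sigma(X,Y)$-measurable $\zeta$.

\subsection{Step 2: The cases $H>1/6$ and $H=1/6$}

Part 1 follows from \eqref{walk} and \eqref{super}.

Let $H=1/6$, so that $h^{1/2-3H}=1$. Given $(X,Y)$, the variable
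$\Xi=\int_0^tD^3f(Z_s)\,d^3Z_s$ is a sum of four independent Wiener integrals.
It is therefore conditionally centered Gaussian with variance $v(Y_t)$, and the
limit in \eqref{stable} equals $E[\zeta e^{i\theta\Xi}]$. Apply \eqref{stable}
with $-\theta$ in place of $\theta$ and $\zeta e^{i\theta(f(Z_t)-f(0))}$ in
place of $\zeta$. By \eqref{walk}, we find that $\tilde O_n(f,t)$ converges
stably to $f(Z_t)-f(0)-\Xi$, as claimed.

Suppose that $\tilde O_n(f,t)$ also converges in probability. Then $R_n(y_n)$
converges in probability to a $\sigma(X,Y)$-measurable variable $R$. Taking
$\theta=1$ and $\zeta=e^{-iR}$ in \eqref{stable} gives $1=Ee^{-v(Y_t)/2}$, so
$v(Y_t)=0$ almost surely. By Fubini's theorem, $E|D^3f(X_s)|^2=0$ for some
$s\neq0$. As $X_s$ has a positive density and $D^3f$ is continuous,
$D^3f\equiv0$. This completes part 2.

\subsection{Step 3: The case $H<1/6$}

For $f(x_1,x_2)=x_1^3$ we have $v(Y_t)=36\kappa^2|Y_t|$, and $\kappa^2>0$ by
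\eqref{rho}. Since $h^{1/2-3H}\to0$, formulas \eqref{walk} and \eqref{stable}
show that
\[
h^{1/2-3H}\,\tilde O_n(f,t)\overset{law}{\longrightarrow}
6\kappa\,|Y_t|^{1/2}\,G,
\]
where $G$ is a standard normal variable independent of $Y$. The limit has no
atom at $0$. Hence $P(|\tilde O_n(f,t)|\leq K)\to0$ for every $K>0$, which is
part 3. \qed

\section{Proof of Lemma \ref{dep}}\label{proofdep}

(a) The covariance of $\xi_j$ and $\xi_k$ is zero if $|j-k|>m$, and it is at
most $\frac12(E\xi_j^2+E\xi_k^2)$ otherwise. Sum over $j$ and $k$.

\medskip\noindent
(b) Put $\sigma^2=\Var S$, $\varphi(u)=Ee^{iuS}$, and
\[
\eta_j=\sum_{k\in J:\ |k-j|\leq m}\xi_k,\qquad\Gamma=\sum_{j\in J}\xi_j\eta_j .
\]
Then $E\Gamma=\sigma^2$ and $\|\eta_j\|_4\leq3mKN^{-1/2}$. The products
$\xi_j\eta_j$ are $3m$-dependent, so (a) and H\"older's inequality give
\[
\Var\Gamma\leq63K^4m^3N^{-1},\qquad
\sum_jE\big[|\xi_j|\eta_j^2\big]\leq9K^3m^2N^{-1/2}.
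\]
Since $\xi_j$ is centered and independent of $S-\eta_j$,
\[
\varphi'(u)=i\sum_jE\big[\xi_j(1-e^{-iu\eta_j})e^{iuS}\big].
\]
Using $|1-e^{-ix}-ix|\leq x^2/2$, we get, for $|u|\leq|\theta|$,
\[
|\varphi'(u)+u\sigma^2\varphi(u)|
\leq|u|\,E|\Gamma-\sigma^2|+\frac{u^2}2\sum_jE\big[|\xi_j|\eta_j^2\big]
\leq C_{K,\theta}\,m^2N^{-1/2}.
\]
The claim now follows from the identity
\[
\varphi(\theta)-e^{-\theta^2\sigma^2/2}
=\int_0^\theta e^{-(\theta^2-u^2)\sigma^2/2}
\big(\varphi'(u)+u\sigma^2\varphi(u)\big)\,du,
\]
in which the exponential under the integral is at most $1$. \qed

\end{document}
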